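# A short proof that liveness-preserving simulations imply live trace inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attie's main theorem on the refinement of liveness properties says that five kinds of simulation between infinite-state Streett automata imply inclusion of live traces. We give a self-contained proof of under a page. The condition relating one concrete step to an abstract fragment is closed under infinite concatenation, so it also holds between tails of executions. This gives trace equality and liveness together, with no theory of execution correspondence.

The progress clause for forward simulations must be read as Attie explains and uses it. A two-state example shows that its printed formula is too weak.

## 1. Previous work and what is new

The theorem is due to Attie [1, Theorem 10], and his is the only proof of it that I know. It extends the execution correspondence method of Gawlick, Segala, Søgaard-Andersen and Lynch [2]. It defines *live index mappings*, constructs a coherent family of them by separate forward and backward inductions, and verifies that their limit is again a live index mapping. It then transfers liveness along this limit and imports a lemma of [2] for trace equality.

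Related work treats narrower or different statements.

- Lynch and Vaandrager [3] prove ordinary trace inclusion for these five kinds of simulation.
- Griffioen and Vaandrager [4] give a simpler notion of execution correspondence, based on index relations. They treat safety and leave liveness to future work.
- Correnson, Kuhn and Finkbeiner [5] give mechanized soundness proofs for fairness-preserving simulations of Büchi automata. Their simulations are forward and match one step with one step. Attie's theorem also covers backward simulations, internal actions and arbitrary sets of Streett pairs.

**What is new.**

1. We prove the theorem directly for all five kinds of simulation (Section 3). There is no restriction on the number of states or pairs, and finite traces are included. The proof cites no result. It replaces the correspondence theory by one observation about concatenation.
2. We show that, if the formula defining "always-silent" in [1] is taken literally, the theorem is false for forward simulations, refinement mappings and history relations (Section 4). For these three cases we prove the intended statement. The backward and prophecy cases are proved as printed.

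Choosing abstract fragments step by step, and using König's argument in the backward case, are standard ideas [1, 2, 3]. So is extending a simulation's trace condition from single steps to finite sequences of steps [3]. The simplification comes from extending the *whole* step condition, including its two liveness clauses, to infinite tails.

## 2. Definitions and statement

### Automata

An *automaton* has a set of states, a nonempty set of start states, disjoint sets of external and internal actions, and a set of steps $s\,a\,s'$.

A *fragment* is a finite or infinite sequence $s_0a_1s_1a_2\cdots$ of consecutive steps, ending in a state if finite. It is *empty* if it consists of a single state. It is an *execution* if it begins in a start state. Its *trace* is its sequence of external actions. It *meets* a set $S$ if one of its states, endpoints included, lies in $S$. An *invariant* is a set containing all reachable states.

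A sequence of finite fragments, each beginning where the previous one ends, is *concatenated* by identifying the shared endpoints. The result is infinite exactly when infinitely many factors are nonempty.

A *pair* $p=(R_p,G_p)$ consists of two sets of states. An infinite execution *satisfies* $p$ if it visits $R_p$ only finitely often or visits $G_p$ infinitely often.

A *live automaton* $(A,L)$ is an automaton $A$ with a set $L$ of pairs. Its *live executions* are the infinite executions that satisfy every pair in $L$. Their traces are its *live traces*. The set of all pairs satisfied by every live execution is written $\widehat L$. Attie also requires every finite execution to extend to a live one. Our examples meet this requirement, and our proof does not need it.

### Simulations

Fix live automata $(A,L)$ and $(B,M)$ with the same external actions, and invariants $I_A$ and $I_B$. Fix a relation $g$ between the states of $A$ and those of $B$, and a map $h:M\to\widehat L$. Put $g[s]=\{u:(s,u)\in g\}$.

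For fragments $\sigma$ of $A$ and $\beta$ of $B$, finite or infinite, write $\sigma\preceq\beta$ if they have the same trace and, for every $q\in M$,

$$
\beta\text{ meets }R_q\ \Rightarrow\ \sigma\text{ meets }R_{h(q)},
\qquad
\sigma\text{ meets }G_{h(q)}\ \Rightarrow\ \beta\text{ meets }G_q .
$$

A *match* for a step $e=s\,a\,s'$ of $A$ is a finite fragment $\beta$ of $B$ that begins in $g[s]$, ends in $g[s']$ and satisfies $e\preceq\beta$. This is Attie's step condition.

We call $(g,h)$ a **liveness-preserving forward simulation** [1, Definition 10] if the following hold.

- **(F1)** If $s$ is a start state, then $g[s]$ contains a start state.
- **(F2)** Each step $s\,a\,s'$ with $s\in I_A$ has a match from every $u\in g[s]\cap I_B$.
- **(F3)** Every live execution of $A$ infinitely often takes a step $s\,a\,s'$ that has a nonempty match from every $u\in g[s]\cap I_B$.

Clause (F3) is the progress clause in the sense explained after that definition: "it is always possible to *choose* a nonempty fragment to match with." Section 4 compares it with the printed formula.

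We call $(g,h)$ an **image-finite liveness-preserving backward simulation** [1, Definition 12] if every $g[s]$ is finite and the following hold.

- **(B1)** If $s\in I_A$, then $g[s]\cap I_B\neq\emptyset$.
- **(B2)** If $s$ is a start state, then every state of $g[s]\cap I_B$ is a start state.
- **(B3)** For each step $s\,a\,s'$ with $s\in I_A$, and each $v\in g[s']\cap I_B$, the step has a match that begins in $I_B$ and ends in $v$.
- **(B4)** Every live execution of $A$ infinitely often takes a step that has no empty match beginning in $I_B$.

The printed backward progress clause implies (B4), because a step with such an empty match is "sometimes-silent" in the sense of [1].

The other three kinds are special cases by definition [1, Definitions 11, 13, 14]. A liveness-preserving *refinement mapping* is a forward simulation in which $g$ is a function. Liveness-preserving *history* and *prophecy relations* are, respectively, forward and backward simulations for which $g^{-1}$ is also an ordinary refinement mapping. As in [1], the theorem concerns image-finite prophecy relations. The following statement therefore covers all five kinds.

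> **Theorem.** If $(g,h)$ is a liveness-preserving forward simulation or an image-finite liveness-preserving backward simulation, then every live trace of $(A,L)$ is a live trace of $(B,M)$.

## 3. The proof

Let $\alpha=s_0a_1s_1\cdots$ be a live execution of $A$, with steps $e_i=s_{i-1}a_is_i$. Every $s_i$ is reachable and so lies in $I_A$.

**Step 1.** *There are matches $\beta_1,\beta_2,\dots$ for $e_1,e_2,\dots$ that concatenate to an infinite execution $\gamma$ of $B$.*

*Forward case.* Begin at a start state in $g[s_0]$, which exists by (F1). After $i-1$ matches we are at a state of $g[s_{i-1}]$ that is reachable, hence in $I_B$. By (F2), $e_i$ has a match from this state. Choose one as $\beta_i$, nonempty if possible. By (F3), infinitely many $\beta_i$ are nonempty.

*Backward case.* The sets $V_i=g[s_i]\cap I_B$ are finite, and nonempty by (B1). Treat them as disjoint levels. For each $i\ge1$ and $v\in V_i$, use (B3) to fix a match for $e_i$ from some $u\in V_{i-1}$ to $v$, and call $u$ the parent of $v$.

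This gives an infinite forest with finite levels and root set $V_0$. By the pigeonhole principle, some root has infinitely many descendants, and every node with infinitely many descendants has a child with infinitely many descendants. So there is an infinite branch. Let $\beta_1,\beta_2,\dots$ be the matches along it. Its root is a start state by (B2), and infinitely many $\beta_i$ are nonempty by (B4).

**Step 2.** *The execution $\gamma$ is live and has the same trace as $\alpha$.*

The trace of a concatenation is the concatenation of the traces, and a concatenation meets a set exactly when some factor does. Hence $\preceq$ is preserved by concatenation, finite or infinite. The tails $\alpha_n=e_ne_{n+1}\cdots$ and $\gamma_n=\beta_n\beta_{n+1}\cdots$ therefore satisfy

$$
\alpha_n\preceq\gamma_n\qquad\text{for all }n\ge1. \tag{$*$}
$$

For $n=1$ this says that $\alpha$ and $\gamma$ have the same trace.

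Since $\gamma$ is infinite, its tails $\gamma_n$ begin arbitrarily late. So $\gamma$ visits a set infinitely often exactly when every $\gamma_n$ meets it, and likewise for $\alpha$. Let $q\in M$ and $p=h(q)$. Then

$$
\begin{aligned}
\text{every }\gamma_n\text{ meets }R_q
&\ \Rightarrow\ \text{every }\alpha_n\text{ meets }R_p &&\text{by }(*)\\
&\ \Rightarrow\ \text{every }\alpha_n\text{ meets }G_p &&\text{as }\alpha\text{ is live and }p\in\widehat L\\
&\ \Rightarrow\ \text{every }\gamma_n\text{ meets }G_q &&\text{by }(*).
\end{aligned}
$$

Thus $\gamma$ satisfies every $q\in M$. ∎

The remaining sections are not needed for the proof.

## 4. The forward progress clause

Taken literally, the formula in [1, Definition 10, clause 3] asks only for the following.

- **(F3⁻)** Every live execution of $A$ infinitely often takes a step $s\,a\,s'$ whose trace is the trace of some nonempty finite fragment from $g[s]\cap I_B$ to $g[s']$.

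Definition 11 of [1] has the analogous formula. Clause (F3⁻) is weaker than (F3) in two ways. The nonempty fragment need not respect the pairs, and it need not begin at the abstract state actually reached. Either weakening alone makes the theorem false.

In both examples below, $a$ is external, $\tau$ is internal, and the invariants contain all states.

**Example 1: the fragment must respect the pairs.** Let $B$ have states $0,1$, start state $0$, and steps

$$0\,a\,0,\qquad 0\,\tau\,1,\qquad 1\,\tau\,0 .$$

Let $A$ be $B$ with the extra step $0\,\tau\,0$. Put $L=M=\{(\{1\},\emptyset)\}$, so that an infinite execution is live exactly when it visits $1$ finitely often. Every finite execution extends to a live one by returning to $0$ and repeating $a$.

Let $g$ and $h$ be the identities. Each common step matches itself, and the extra step is matched by the empty fragment at $0$. So (F1) and (F2) hold. Clause (F3⁻) holds at every step, with $0\,\tau\,1\,\tau\,0$ as the witness for the extra step.

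Moreover, $g$ is a function, and $g^{-1}$ is an ordinary refinement mapping because every step of $B$ is a step of $A$. Under the literal definitions, $(g,h)$ is therefore a liveness-preserving forward simulation, refinement mapping and history relation.

However, $0\,\tau\,0\,\tau\cdots$ is a live execution of $A$ with empty trace. The only infinite execution of $B$ with empty trace alternates between $0$ and $1$, and it is not live. Live trace inclusion fails.

**Example 2: one abstract starting state is not enough.** Put $L=M=\emptyset$. Let $A$ have a single state $s$, with an $a$-loop and a $\tau$-loop. Let $B$ have states $0,1$, start state $0$, and steps $0\,a\,1$, $1\,a\,1$ and $1\,\tau\,1$. Put $g[s]=\{0,1\}$.

Then (F1) and (F2) hold, and each step of $A$ has a nonempty match from $1$. The empty trace is live in $A$. It is not live in $B$, since every infinite execution of $B$ begins with $a$.

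Derrick et al. [6] found a similar problem with infinite stuttering in a different theorem, on strong observational refinement.

**Our reading loses nothing that the original argument establishes.** The forward progress clause is used once in that argument, at the end of the proof of [1, Lemma 5]. There it is invoked to select nonempty matches at infinitely many stages. Our proof uses (F3) for exactly this purpose. Any other reading that justifies that selection gives Step 1, and Step 2 is unchanged.

The proof also shows how much holds with no forward progress clause at all, and hence under the literal one.

> **Corollary.** Assume only (F1) and (F2).
>
> (a) Every infinite live trace of $(A,L)$ is a live trace of $(B,M)$.
>
> (b) If every reachable state of $B$ has an internal self-loop, then every live trace of $(A,L)$ is a live trace of $(B,M)$.

*Proof.* It suffices to show that Step 1 chooses infinitely many nonempty matches. In (a), infinitely many $e_i$ are external, and every match for an external step is nonempty. In (b), an empty match at a reachable state can be replaced by the self-loop there, which has the same endpoints and trace and meets the same sets. So every chosen match is nonempty. ∎

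Part (b) applies to both abstract automata in Attie's data service example [1, Section 6]. In each, the internal action `add_constraints`, applied to the current partial order, is a self-loop at every reachable state. The defect in the printed formula therefore does not affect that example.

## 5. Comparison with the original proof

| Component of [1] | Replacement |
|---|---|
| Live index mappings, with five clauses (Definition 15) | The step condition itself |
| Two inductions building coherent families of index mappings (Lemmas 5, 7) | One sequence of matches |
| Induced digraph and its five properties (Definition 16, Lemma 6) | One parent for each node |
| Verification that the limit is a live index mapping (Theorem 9) | Not needed |
| Liveness transfer (Lemma 8, Propositions 3, 4) | Three implications, using $(*)$ |
| Trace equality (Lemma 2, imported from [2]) | The case $n=1$ of $(*)$ |

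The correspondence statement [1, Theorem 9] also follows from our proof. Let $m(i)$ be the number of steps in $\beta_1\cdots\beta_i$. Then $m$ is nondecreasing and unbounded, $m(0)=0$, and the part of $\gamma$ between positions $m(i-1)$ and $m(i)$ is a match for $e_i$. These are the conditions for $m$ to be a live index mapping.

The one combinatorial argument that remains, König's, is unavoidable in the sense that König's lemma is an instance of the theorem. Given an infinite, finitely branching rooted tree, let $B$ start at the root, with an $a$-step from each node to each child and a $b$-loop at each node. Let $A$ be the path $0\,a\,1\,a\,2\cdots$. Take $a$ and $b$ external in both automata, put $L=M=\emptyset$, and let $g[i]$ be the set of nodes at depth $i$. Then $g$ is image-finite and (B1)–(B4) hold with trivial invariants. The conclusion that $a^\omega$ is a trace of $B$ says that the tree has an infinite branch.

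## References

[1] P. C. Attie. *On the refinement of liveness properties of distributed systems.* arXiv:0801.0949, 2008. A preliminary version appeared as *Liveness-preserving simulation relations*, PODC 1999, and a journal version in Formal Methods in System Design 39 (2011). All numbering and all comments on the printed text refer to the arXiv version. I have not consulted the other two.

[2] R. Gawlick, R. Segala, J. F. Søgaard-Andersen and N. Lynch. *Liveness in timed and untimed systems.* Technical Report MIT/LCS/TR-587, 1993.

[3] N. Lynch and F. Vaandrager. *Forward and backward simulations I: Untimed systems.* Information and Computation 121 (1995), 214–233.

[4] W. O. D. Griffioen and F. W. Vaandrager. *A theory of normed simulations.* arXiv:cs/0007030, 2000.

[5] A. Correnson, I. Kuhn and B. Finkbeiner. *Almost fair simulations.* arXiv:2605.26698, 2026.

[6] J. Derrick, S. Doherty, B. Dongol, G. Schellhorn and H. Wehrheim. *On strong observational refinement and forward simulation.* arXiv:2107.14509, 2021. Brief announcement in DISC 2021.
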